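\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\M}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\hor}{\mathcal H}
\newcommand{\ver}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sas}{\mathrm{Sas}}
\newcommand{\rie}{\mathrm{Riem}}
\newcommand{\mix}{\mathrm{mix}}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Cut}{\mathbf{Cut}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

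\title{Sharp sub-Laplacian comparison on H-type foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a complete H-type foliation of rank $n$ and corank $m\ge2$ with non-negative horizontal sectional curvature, we prove that the sub-Riemannian distance satisfies $\Delta_\hor r_0\le (n+3m-1)/r_0$. The constant is optimal, the estimate holds uniformly along the canonical variation, and nothing is assumed about the torsion or the Clifford module. In corank one the inequality is known for Sasakian manifolds, and we show that it fails for K-contact manifolds in every odd dimension greater than three. Under a negative curvature bound we obtain the measure contraction property with optimal exponent for all parallel horizontal Clifford structures.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(\M,\hor,g)$ be a complete H-type foliation, with horizontal bundle $\hor$ of rank $n$ and vertical bundle $\ver$ of rank $m$. Denote by $r_\ve$ the distance from a fixed point for the metric $g_\ve=g_\hor\oplus\frac1\ve g_\ver$, and by $r_0$ the sub-Riemannian distance. Along short geodesics $r_0\Delta_\hor r_0$ tends to $n+3m-1$, see \cite{ABR}. The best possible analogue of the Laplacian comparison theorem in non-negative curvature is therefore
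\begin{equation}\label{eq:goal}
\Delta_\hor r_0\le\frac{n+3m-1}{r_0},
\end{equation}
which is equivalent to the measure contraction property $\mathrm{MCP}(0,n+3m)$.

Inequality \eqref{eq:goal} is known for Heisenberg and H-type groups \cite{Juillet,BR18}, and under curvature bounds for Sasakian \cite{AL,LLZ,BGKT} and $3$-Sasakian manifolds \cite{BR20}. The closest work to ours is that of Baudoin, Grong, Rizzi and Vega-Molino \cite{BGRV}. Their main result, Theorem 3.11 there, is a comparison theorem uniform in $\ve$. It requires a parallel horizontal Clifford structure and the $J^2$ condition, which allows only $m=1,3,7$. In non-negative horizontal sectional curvature it yields
\begin{equation}\label{eq:old}
\Delta_\hor r_0\le\frac{n-m+3+C(m-1)}{r_0}\qquad\text{with some } C>4,
\end{equation}
whereas \eqref{eq:goal} is the case $C=4$. They also obtain \eqref{eq:goal} when the torsion is completely parallel.

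Later results for wider classes do not identify the constant. Those of \cite{Bau,BY} concern Riemannian distances. Compact fat structures satisfy some measure contraction property \cite[Cor.~9.24]{BMR}, while compact ideal structures of step two may satisfy none \cite{RZ}.

\subsection*{Sharp uniform comparison theorems}

We determine the pairs $(n,m)$ for which non-negative horizontal sectional curvature, with no other hypothesis, implies \eqref{eq:goal}. For $m\ge2$ it always does, and in fact
\begin{equation}\label{eq:mainintro}
\Delta_\hor r_\ve\le\frac{n+3m-\|\nabla_\hor r_\ve\|^2}{r_\ve}\qquad\text{for all }\ve\ge0
\end{equation}
outside the cut locus (Theorem \ref{t:main}). To our knowledge this is new, even at $\ve=0$, for the octonionic Hopf fibration, for twistor spaces of compact Wolf spaces, and for the bundles over Grassmannians and Rosenfeld planes listed in \cite{BGRV-fol}. For $m=1$ and every even $n\ge4$ we construct a counterexample (Theorem \ref{t:counter}). The remaining case $(n,m)=(2,1)$ is Sasakian.

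Section \ref{s:comparison} treats parallel horizontal Clifford structures with $\Sec\ge\rho$, $\rho\le0$, without the $J^2$ condition. We prove a uniform estimate whose sub-Riemannian limit is
\[
\Delta_\hor r_0\le(n+3m-1)F_\rie\left(r_0,\tfrac43\rho\right)
\]
(Theorem \ref{t:clifford}). If the Clifford constant $\kappa$ is non-positive, we also obtain the inequality of \cite[Thm.~3.11]{BGRV} with a smaller right hand side (Theorem \ref{t:negative}). We do not claim that the factor $\frac43$ is optimal, and for $\rho>0$ we prove nothing beyond \eqref{eq:mainintro}.

As in \cite{BGKT,BGRV}, we evaluate an index form on test fields. The difficulty is that for $\kappa>0$ the curvature of $\ver$ contributes a term of the wrong sign, so that a direction-by-direction comparison loses the constant. We absorb this term, after taking the trace, in the horizontal Ricci curvature, which is bounded below by a multiple of $\kappa$.

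In Section \ref{s:rigidity} we show that for $m\ge2$ non-negative horizontal curvature forces a parallel horizontal Clifford structure. The class covered by \eqref{eq:mainintro} is thus a rigid one; see the classification in \cite{BGRV-fol}, and \cite{BS} for the quaternion-K\"ahler case. Section \ref{s:counter} contains the counterexample.

\section{Preliminaries: H-type foliations}

\subsection{The Bott connection}

Throughout, $(\M,g)$ is complete and connected, $\ver$ is tangent to a foliation with totally geodesic leaves and bundle-like metric, and $\hor=\ver^\perp$. The Bott connection $\nabla$ is metric, preserves $\hor$ and $\ver$, and has torsion $T(X,Y)=-[X_\hor,Y_\hor]_\ver$. For $Z\in\ver$ define $J_Z\in\mathrm{End}(\hor)$ by $\la J_ZX,Y\ra=\la Z,T(X,Y)\ra$. The foliation is of \emph{H-type} if
\begin{equation}\label{eq:htype}
\{J_Z,J_W\}:=J_ZJ_W+J_WJ_Z=-2\la Z,W\ra .
\end{equation}
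For vertical $Z,W$ put $B_{ZW}=(\nabla_ZJ)_W$. The foliation has a \emph{parallel horizontal Clifford structure} with constant $\kappa$ if $\nabla_XJ=0$ for horizontal $X$, and $B_{ZW}=-\kappa J_ZJ_W$ for $Z\perp W$. For $m=1$ this is the Sasakian condition, and we then set $\kappa=0$.

We write $R(A,B,C,D)=\la R(A,B)C,D\ra$ for the curvature of $\nabla$. The hypothesis $\Sec\ge\rho$ always refers to horizontal planes. The sub-Laplacian $\Delta_\hor$ is the horizontal trace of the Hessian of $\nabla$. The set $\Cut_\ve(x)$ consists of $x$ and of the points that are not joined to $x$ by a unique, non-conjugate, normal minimizer. Finally,
\[
F_\rie(r,k)=\sqrt k\cot\sqrt kr,\qquad
F_\sas(r,k)=\frac{\sqrt k(\sin\sqrt kr-\sqrt kr\cos\sqrt kr)}{2-2\cos\sqrt kr-\sqrt kr\sin\sqrt kr},
\]
continued analytically to $k\le0$. Both functions decrease in $k$ up to their first pole, and their values at $k=0$ are $1/r$ and $4/r$.

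\subsection{Curvature identities}

\begin{lemma}\label{l:bianchi}
Let $X,Y,Y'$ be horizontal and $U,Z,W$ vertical.
\begin{enumerate}[\rm (a)]
\item $R(X,Z)=0$, $R(Z,W)X=0$ and $R(X,Y,Z,W)=\la B_{ZW}X,Y\ra$. In particular $B_{ZW}=-B_{WZ}$. On each of $\hor$ and $\ver$, $R$ has the symmetries of a Riemann tensor.
\item The cyclic sums over $X,Y,Y'$ of $\la(\nabla_XJ)_ZY,Y'\ra$ and of $\la(\nabla_XB)_{ZW}Y,Y'\ra$ vanish.
\item $(\nabla_XR)(Z,W)=0$ and $(\nabla_UB)_{ZW}=J_{R(Z,W)U}$.
\item $(\nabla^2_{X,Y}J-\nabla^2_{Y,X}J)_Z=[R(X,Y),J_Z]-C_Z(X,Y)$, where, summing over an orthonormal basis of $\ver$,
\[
C_Z(X,Y)=\sum_W\big(\la B_{ZW}X,Y\ra J_W-\la J_WX,Y\ra B_{ZW}\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Since $T(T(\cdot,\cdot),\cdot)=0$, the first Bianchi identity says that $R(A,B)C$ and $(\nabla_AT)(B,C)$ have the same cyclic sum. Its horizontal and vertical components give (a) and the first half of (b). Here $R(Z,X,Y,Y')$ vanishes because it is symmetric in $X,Y$ and skew in $Y,Y'$, and likewise for $R(X,Z,W,U)$. By the second Bianchi identity, the cyclic sum of $(\nabla_AR)(B,C)+R(T(A,B),C)$ is zero. On $(X,Y,Y')$, $(X,Z,W)$ and $(X,Y,U)$ this gives the rest of (b) and (c). Item (d) is the Ricci identity $\nabla^2_{X,Y}-\nabla^2_{Y,X}=R(X,Y)-\nabla_{T(X,Y)}$.
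\end{proof}

The Ricci curvature of a parallel horizontal Clifford structure is computed in \cite{BGRV-fol}. We include a derivation of the bound that we use.

\begin{lemma}\label{l:ricci}
For a parallel horizontal Clifford structure with $m\ge2$ and $\kappa\ge0$,
\[
\Ric_\hor\ge\kappa\min\{2(m-1)+\tfrac n4,\ 3(m-1)\}.
\]
\end{lemma}
\begin{proof}
Here $[R(X,Y),J_Z]=C_Z(X,Y)$. Fix a unit $u\in\hor$ and orthonormal $Z,W\in\ver$, and put $I=J_Z$. For an orthonormal basis $E_j$ of $\hor$, the Bianchi identity gives
\[
\Ric_\hor(u,u)=\sum_j\la R(E_j,u)Iu-C_Z(E_j,u)u,IE_j\ra=\tfrac12\tr(R(u,Iu)I)+2(m-1)\kappa .
\]
Since $[J_W,IJ_W]=2I$, we have
\[
2\tr(R(u,Iu)I)=\tr(C_W(u,Iu)IJ_W)=\kappa n+\kappa\sum_U\la\sigma_Uu,u\ra\tr\sigma_U ,
\]
where $\sigma_U=J_ZJ_WJ_U$ and $U$ runs over an orthonormal basis of $\{Z,W\}^\perp$. The sum is empty if $m=2$. It vanishes if $m\ge4$, because a fourth generator anticommutes with $\sigma_U$. If $m=3$, then $\sigma_U$ is a symmetric involution commuting with all $J$'s, so its eigenspaces have dimensions $n_\pm$ divisible by $4$. On them $n+(\tr\sigma_U)\sigma_U=2n_\pm$, whence $\Ric_\hor\ge6\kappa$.
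\end{proof}

\subsection{The comparison principle}

A prime denotes covariant differentiation along a curve. Let $\gamma:[0,1]\to\M$ be a horizontal curve with velocity $u$, and $p$ a vertical field along it, with
\begin{equation}\label{eq:geod}
u'=-J_pu,\qquad p'=0 .
\end{equation}
Given a horizontal $H^1$ field $X$ along $\gamma$ with $X(0)=0$, define the vertical field $Z$ by $Z'=T(u,X)$, $Z(0)=0$. We call $X$ \emph{admissible} if $Z(1)=0$, and we set
\begin{equation}\label{eq:Q}
Q(X)=\int_0^1\|X'\|^2+\la J_pX,X'\ra-R(X,u,u,X)-\la(\nabla_XJ)_pu,X\ra+2\la B_{pZ}u,X\ra\,dt .
\end{equation}

\begin{proposition}\label{p:principle}
Let $\ve\ge0$, $y\notin\Cut_\ve(x)$ and $f=\frac12r_\ve^2$. Let $(\gamma,p)$ be the solution of \eqref{eq:geod} with $\gamma(1)=y$, $u(1)=\nabla_\hor f(y)$ and $p(1)=\nabla_\ver f(y)$. Then every admissible field satisfies
\[
\Hess f(X(1),X(1))\le Q(X).
\]
If $\ve=0$, each vector of $\hor_y$ is the endpoint of an admissible field for which equality holds.
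\end{proposition}

The proof is in Appendix \ref{a:index}. The form $Q$ does not involve $\ve$, and this is why our estimates are uniform.

\section{Uniform comparison theorems for parallel horizontal Clifford structures}\label{s:comparison}

In this section $(\M,\hor,g)$ has a parallel horizontal Clifford structure with constant $\kappa$, and $\Sec\ge\rho$ with $\rho\le0$. We put $\cN=n+3m$ and $\mu=m-1$.

\subsection{The splitting}

Fix a solution of \eqref{eq:geod} with $L=\|u\|>0$. Write $\hat u=u/L$ and $p=vZ_0$, with $v\ge0$ and $Z_0$ a parallel unit field. Let $\mathsf R(X)=R(X,\hat u,\hat u,X)$.

We identify the spaces $\hor_{\gamma(t)}$ by parallel transport. Then $I=J_{Z_0}$ is a constant complex structure, which we also write as multiplication by $i$. For parallel $W\perp Z_0$ we have
\[
\hat u(t)=e^{-ivt}\hat u(0),\qquad J_W\hat u(t)=e^{ivt}J_W\hat u(0).
\]
Decompose orthogonally
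\[
\hor=\C\hat u\oplus\hor_\sas\oplus\hor_\mix\oplus\hor_\rie,
\]
where $\hor_\sas=\{J_W\hat u(0):W\perp Z_0\}$ and $\hor_\sas\oplus\hor_\mix=\hor_\sas+I\hor_\sas$. The dimensions of the last three summands are $\mu$, $d$ and $k$, with
\begin{equation}\label{eq:dims}
0\le d\le\mu,\qquad n=2+\mu+d+k,\qquad \cN-1=4+4\mu+d+k .
\end{equation}
Under the $J^2$ condition $d=0$. In general we make no assumption on the angles between $\hor_\sas$ and $I\hor_\sas$.

Let $P$ be the orthogonal projection onto $\hor_\sas$, and let $w(e)=\|Pe\|^2+\|PIe\|^2$. Then $w=0$ on $\hor_\rie$. Over orthonormal bases,
\begin{equation}\label{eq:w}
\sum_{\hor_\sas}w(e)=2\mu-d_0,\qquad \sum_{\hor_\mix}w(e)=d_0,\qquad\text{for some } d_0\in[0,d].
\end{equation}

\subsection{Comparison in the complex line of the geodesic}

\begin{lemma}\label{l:line}
The field $t\hat u$ is admissible and $Q(t\hat u)=1$. If $a$ is real with $a(0)=0$ and $\int_0^1a=0$, then $X_a=aI\hat u-v(\int_0^ta)\hat u$ is admissible and
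\[
Q(X_a)=\int_0^1a'^2-v^2a^2-L^2\mathsf R(I\hat u)a^2\,dt .
\]
In the situation of Proposition \ref{p:principle},
\begin{equation}\label{eq:vbound}
v^2+\rho L^2<4\pi^2 .
\end{equation}
\end{lemma}
\begin{proof}
For $X=aI\hat u+b\hat u$ we have $Z'=LaZ_0$, so $B_{pZ}=0$. Moreover
\[
\|X'\|^2+v\la IX,X'\ra=a'(a'-vb)+b'(b'+va).
\]
Both formulas follow. If \eqref{eq:vbound} failed, then $Q(X_a)\le\int a'^2-4\pi^2a^2$. For $a=3t^2-2t+s\sin2\pi t$ the right side is a constant plus $4\pi s$. Letting $s\to-\infty$ contradicts Proposition \ref{p:principle}.
\end{proof}

\subsection{Comparison in the remaining directions}

For $\xi\in H^1([0,1],\C)$ with $\xi(0)=0$, put $\zeta(t)=\int_0^t\xi$ and
\[
E(\xi)=\int_0^1\left|\xi'+\tfrac{3iv}2\xi\right|^2-\tfrac{v^2}4|\xi|^2\,dt,\qquad A(\xi)=-v\int_0^1\im(\bar\zeta\zeta')\,dt .
\]
Neither quantity changes when $\xi$ is multiplied by a constant of modulus one.

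\begin{lemma}\label{l:fields}
Let $e$ be a unit vector. Assume that $e\in\hor_\sas$ and $\zeta(1)=0$, or that $e\perp\C\hat u\oplus\hor_\sas$ and $\zeta(1)\in\R$, or that $e\in\hor_\rie$. Then $X=e^{ivt}\xi(t)e$ is admissible and
\[
Q(X)=E(\xi)+\kappa L^2w(e)A(\xi)-L^2\int_0^1\mathsf R(X)\,dt .
\]
\end{lemma}
\begin{proof}
We have $Z\perp Z_0$, and $\la Z',W\ra=L\la J_W\hat u(0),\xi e\ra$ for parallel $W\perp Z_0$. Hence $J_Zu=L^2e^{ivt}P(\zeta e)$, which vanishes at $t=1$ in all three cases. The first two terms of \eqref{eq:Q} give $E(\xi)$. With $\zeta=\alpha+i\beta$, the last term is $-2\kappa vL^2$ times
\[
\la IP(\zeta e),\zeta'e\ra=\alpha\beta'\|Pe\|^2-\beta\alpha'\|PIe\|^2+(\beta\beta'-\alpha\alpha')\la Pe,Ie\ra .
\]
In each case the integral of this expression is $\frac12w(e)\int(\alpha\beta'-\beta\alpha')$.
\end{proof}

The next estimate is the core of the proof.

\begin{proposition}\label{p:trace}
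If $v^2\le28$, there are admissible fields $X_1,\dots,X_{n-1}$ whose endpoints form an orthonormal basis of $\hat u(1)^\perp\subset\hor$, and such that
\[
\sum_jQ(X_j)\le(\cN-1)\left(1+\tfrac13|\rho|L^2\right).
\]
If $v^2=28$, the $1$ in the last factor can be replaced by $\frac23$.
\end{proposition}
\begin{proof}
Let $\phi=t^3-t^2$, $b=t(1-t)$, $\psi_\lambda=\phi'+\lambda b=t-(3-\lambda)b$, and
\[
\xi_\lambda=e^{-ivt/2}\left(\psi_\lambda-\tfrac{iv}2\phi\right),\qquad
\lambda=\begin{cases}3& v^2\le4,\\ 2&4<v^2\le14,\\ 0&14<v^2\le28.\end{cases}
\]
Note that $\xi_0=(e^{-ivt/2}\phi)'$ has integral zero, and that $\xi_\lambda(1)=\xi_0(1)$ has modulus one. Choose $c\in\C$ with $|c|=1$ and $c\int_0^1\xi_\lambda\in\R$.

Our fields are $X_{\phi'}$ from Lemma \ref{l:line}, together with those of Lemma \ref{l:fields} for $e$ in orthonormal bases of the three summands. We take $\xi=c\xi_0$ on $\hor_\sas$, $\xi=c\xi_\lambda$ on $\hor_\mix$, and $\xi=te^{-3ivt/2}$ on $\hor_\rie$. Their endpoints are orthonormal. We shall use
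\[
\int\phi^2=\tfrac1{105},\qquad\int\phi'^2=\tfrac2{15},\qquad\int\phi'b=-\tfrac1{60},\qquad\int b^2=\tfrac1{30}.
\]

\emph{The terms without curvature.} From
\[
\xi_\lambda'+\tfrac{3iv}2\xi_\lambda=e^{-ivt/2}\left[\psi_\lambda'+\tfrac{v^2}2\phi+iv\left(\psi_\lambda-\tfrac12\phi'\right)\right]
\]
and one integration by parts,
\begin{align*}
E(\xi_\lambda)&=\int\psi_\lambda'^2+v^2\left(\tfrac34\psi_\lambda^2-2\psi_\lambda\phi'+\tfrac14\phi'^2\right)+\tfrac3{16}v^4\phi^2\\
&=1+\frac{(3-\lambda)^2}3-\frac{16-\lambda-3\lambda^2}{120}v^2+\frac{v^4}{560}.
\end{align*}
In particular $E(\xi_0)\le4$. For $\lambda=3,2,0$, the quantity $E(\xi_0)+E(\xi_\lambda)-5$ equals, respectively,
\[
-\frac{v^2}{60}+\frac{v^4}{280},\qquad\frac13-\frac{3v^2}{20}+\frac{v^4}{280},\qquad3-\frac{4v^2}{15}+\frac{v^4}{280}.
\]
Each is convex in $v^2$ and non-positive at both ends of its interval. By \eqref{eq:dims}, the terms without curvature add up to
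\begin{equation}\label{eq:flat}
\left(4-\tfrac2{15}v^2\right)+(\mu-d)E(\xi_0)+d\big(E(\xi_0)+E(\xi_\lambda)\big)+k\left(1-\tfrac{v^2}{12}\right)\le\cN-1 .
\end{equation}
At $v^2=28$ we have $E(\xi_0)=\frac53$, and this sum is at most $\frac23(\cN-1)$.

\emph{The terms containing $\kappa$.} We have $\xi_\lambda=\xi_0+\lambda e^{-ivt/2}b$. After an integration by parts, the cross term in $A$ is a multiple of $\im\int\phi b=0$. Thus
\[
A(\xi_\lambda)=\frac{v^2}{210}+\lambda^2v\iint_{s<t}b(s)b(t)\sin\frac{v(t-s)}2\,ds\,dt .
\]
The sine is non-negative, since $v<2\pi$, and $\iint_{s<t}(t-s)b(s)b(t)=\frac1{280}$. By \eqref{eq:w}, the terms containing $\kappa$ add up to $\kappa L^2\mathcal A$, where
\begin{equation}\label{eq:A}
0\le\mathcal A\le\frac{\mu v^2}{105}+\frac{d\lambda^2v^2}{560}\le
\begin{cases}\frac2{15}\mu+\frac1{10}d&v^2\le14,\\[2pt] \frac4{15}\mu&14<v^2\le28.\end{cases}
\end{equation}

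\emph{The horizontal curvature.} Let $X_j^\perp$ be the component of $X_j$ orthogonal to $\hat u$. On $\hat u^\perp$ write $\mathsf R=\tilde{\mathsf R}+\rho\|\cdot\|^2$, so that $\tilde{\mathsf R}\ge0$. Since $\int|\xi_0|^2\le\frac15$ and $\int|\xi_\lambda|^2\le\frac25$, we have
\[
\sum_j\int\|X_j^\perp\|^2\le\tfrac2{15}+\tfrac15\mu+\tfrac25d+\tfrac13k\le\tfrac13(\cN-1).
\]
In view of \eqref{eq:flat}, it remains to prove that
\begin{equation}\label{eq:absorb}
\kappa\mathcal A\le\sum_j\int_0^1\tilde{\mathsf R}(X_j^\perp)\,dt .
\end{equation}
This is clear if $\kappa\le0$, so let $\kappa>0$. Lemma \ref{l:ricci} and \eqref{eq:dims} give $\tr\tilde{\mathsf R}\ge\frac\kappa4(9\mu+d)$.

The vectors $X_j^\perp(t)$ are the images of an orthonormal basis of $\hat u^\perp$ under a linear map $\Xi(t)$. If $\varsigma(t)$ is its least singular value, then $\sum_j\tilde{\mathsf R}(X_j^\perp)\ge\varsigma^2\tr\tilde{\mathsf R}$. The map $\Xi$ is block diagonal. It acts as $\phi'$ on $I\hat u$, and as a complex scalar of modulus $t$ on $\hor_\rie$. On $\hor_\sas\oplus\hor_\mix$ it is a complex scalar of modulus one times
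\begin{equation}\label{eq:block}
\phi'P+\psi_\lambda(1-P)-\tfrac v2\phi I .
\end{equation}

On $[\frac23,1]$ we have $0\le\phi'\le t$, and the symmetric part of \eqref{eq:block} is at least $\phi'$. Hence $\int\varsigma^2\ge\int_{2/3}^1\phi'^2=\frac{38}{405}$. For $v^2\le14$, \eqref{eq:absorb} follows from \eqref{eq:A} and
\[
\frac{9\mu+d}4\cdot\frac{38}{405}-\frac{2\mu}{15}-\frac d{10}=\frac{63\mu-62d}{810}\ge0 .
\]
For $v^2>14$ we have $\lambda=0$, so \eqref{eq:block} is a complex scalar of modulus at least $|\phi'|$. Hence $\int\varsigma^2\ge\int_0^1\min(\phi'^2,t^2)=\frac{17}{135}$. Now \eqref{eq:absorb} follows from $\frac94\cdot\frac{17}{135}=\frac{17}{60}>\frac4{15}$.
\end{proof}

\subsection{Sub-Laplacian comparison theorems}

\begin{theorem}\label{t:clifford}
Let $(\M,\hor,g)$ be a complete H-type foliation with a parallel horizontal Clifford structure and $\Sec\ge\rho$, where $\rho\le0$. Let $\ve\ge0$ and $h=\|\nabla_\hor r_\ve\|$. Then, outside $\Cut_\ve(x)$,
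\[
\Delta_\hor r_\ve\le\frac{1-h^2}{r_\ve}+(n+3m-1)F_\rie\left(r_\ve,\tfrac43\rho h^2\right).
\]
\end{theorem}
\begin{proof}
Apply Proposition \ref{p:principle}. We have $L=r_\ve h$ and $\Delta_\hor f=r_\ve\Delta_\hor r_\ve+h^2$. So the claim is that
\[
\Delta_\hor f\le1+(\cN-1)\,z\coth z,\qquad z^2=\tfrac43|\rho|L^2 .
\]
If $L=0$, then $Z\equiv0$ for every field. The fields $e^{-tJ_p/2}te$ then give $\Delta_\hor f\le n$, which suffices.

Let $L>0$. By Lemma \ref{l:line}, $\Hess f(\hat u,\hat u)\le1$. For $0<\ell\le1$, the arc $\gamma|_{[1-\ell,1]}$, reparametrized on $[0,1]$, solves \eqref{eq:geod} with parameters $(\ell L,\ell v)$. An admissible field along this arc, extended by zero, is admissible along $\gamma$, and its value of $Q$ is multiplied by $1/\ell$.

Suppose that $|\rho|L^2\ell^2\le3$. Then $v^2\ell^2<4\pi^2+3<63$ by \eqref{eq:vbound}. If $v^2\ell^2\le28$, we apply Proposition \ref{p:trace} to this arc. Otherwise we apply its last assertion to the arc with parameter $\sqrt{28}/v\in[\frac23\ell,\ell]$. In both cases
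\[
\Delta_\hor f\le1+(\cN-1)\left(\frac1\ell+\frac{z^2\ell}4\right).
\]
For $z\ge2$ choose $\ell=2/z$, so that the bracket equals $z\le z\coth z$. For $z\le2$ choose $\ell=1$. The function $(z\coth z-1)/z^2=\sum_{j\ge1}2/(z^2+j^2\pi^2)$ is decreasing and exceeds $\frac14$ at $z=2$. Hence $1+z^2/4\le z\coth z$.
\end{proof}

\begin{corollary}\label{c:mcp}
Under the same hypotheses, $(\M,d_0,\mathrm{vol}_g)$ satisfies $\mathrm{MCP}(\frac43(\cN-1)\rho,\cN)$ with $\cN=n+3m$. It satisfies no $\mathrm{MCP}(K,N)$ with $N<\cN$.
\end{corollary}
\begin{proof}
H-type structures are fat, hence ideal. For ideal structures, $\mathrm{MCP}(K,N)$ is equivalent to $\Delta_\hor r_0\le(N-1)F_\rie(r_0,K/(N-1))$ outside the cut locus \cite[Prop.~6]{RZ}. The second claim follows because $r_0\Delta_\hor r_0\to\cN-1$ along geodesics \cite{ABR}.
\end{proof}

For $\kappa\le0$ we can keep the model functions of \cite{BGRV}.

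\begin{theorem}\label{t:negative}
Assume in addition that $\kappa\le0$. At points outside $\Cut_\ve(x)$ where $h\ne0$,
\[
\Delta_\hor r_\ve\le\frac{1-h^2}{r_\ve}+(n-m-1)F_\rie(r_\ve,K)+F_\sas(r_\ve,K_1)+(m-1)F_\sas(r_\ve,K),
\]
where $K=\rho h^2+\frac14\|\nabla_\ver r_\ve\|^2$ and $K_1=\rho h^2+\|\nabla_\ver r_\ve\|^2$. In particular
\begin{equation}\label{eq:radial}
\Delta_\hor r_0\le(n-m-1)F_\rie(r_0,\rho)+mF_\sas(r_0,\rho).
\end{equation}
\end{theorem}

In \cite[Thm.~3.11]{BGRV}, which assumes the $J^2$ condition, the last term is $(m-1)F_\sas(r_\ve,K_2)$, and $K_2\le\rho h^2-2\|\nabla_\ver r_\ve\|^2$ when $\kappa\le0$.

\begin{proof}
We estimate $\Hess f$, and accordingly rescale to $K=\rho L^2+v^2/4$ and $K_1=\rho L^2+v^2$. By \eqref{eq:vbound}, $K_1<4\pi^2$ and $K<\pi^2$. By Lemma \ref{l:line}, the direction $\hat u$ contributes at most $1$. The direction $I\hat u$ contributes at most the minimum of $\int a'^2-K_1a^2$ under $a(0)=0$, $a(1)=1$, $\int a=0$, which is $F_\sas(1,K_1)$.

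Put $\omega=3v/2$. On $\hor_\mix\oplus\hor_\rie$ take $\xi=ce^{-i\omega t}\psi$, where $\psi=\sin(\sqrt Kt)/\sin\sqrt K$ and the unit constant $c$ makes $\zeta(1)$ real. Then
\[
E(\xi)-\rho L^2\int|\xi|^2=F_\rie(1,K),\qquad A(\xi)=v\int_0^1\psi Y,\qquad Y(t)=\int_0^t\psi(s)\sin\omega(t-s)\,ds .
\]
We claim that $A(\xi)\ge0$, and may assume $v>0$. If $K\le\pi^2/4$, then $\psi$ is increasing, so $\omega Y=\int_0^t(1-\cos\omega(t-s))\psi'(s)\,ds\ge0$. If $K=\beta^2$ with $\pi/2<\beta<\pi$, then $Y$ is a positive multiple of $\omega\sin\beta t-\beta\sin\omega t$. Since $\omega\ge3\beta$ and $\int_0^1\sin^2\beta t\ge\frac12$, again $\int\psi Y\ge0$. Each of these $n-m-1$ directions therefore contributes at most $F_\rie(1,K)$.

On $\hor_\sas$, if $\mu>0$, we use the same $\xi=\zeta'$ for all basis vectors, with $\zeta(1)=0$. By \eqref{eq:w}, the values of $Q$ add up to at most $\mu\,q_1(\zeta)$, where $q_1$ is the form \eqref{eq:q} with $\tau=-\kappa L^2v(2\mu-d_0)/\mu\ge0$. Proposition \ref{p:principle} shows that $q_1\ge0$ on $H^2_0(0,1)$. Adjust the phase of $\xi$ so that $\xi(1)=ce^{-i\omega}$, which makes all endpoints orthonormal. Lemma \ref{l:ode} then bounds the contribution of $\hor_\sas$ by $\mu F_\sas(1,K)$.
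\end{proof}

If $\Sec\equiv\rho$, as for the anti-de Sitter fibrations over $\mathbb HH^1$ and $\mathbb OH^1$, equality holds in \eqref{eq:radial} along geodesics with $p=0$. Indeed $Q$ then decouples, and the fields above are its minimizers.

\section{Removing the parallel Clifford structure}\label{s:rigidity}

\begin{theorem}\label{t:main}
Let $(\M,\hor,g)$ be a complete H-type foliation with $m\ge2$ and $\Sec\ge0$. Then for every $\ve\ge0$, outside $\Cut_\ve(x)$,
\[
\Delta_\hor r_\ve\le\frac{n+3m-\|\nabla_\hor r_\ve\|^2}{r_\ve}.
\]
In particular \eqref{eq:goal} and $\mathrm{MCP}(0,n+3m)$ hold, and on no such manifold can $n+3m$ be lowered.
\end{theorem}

This follows from Theorem \ref{t:clifford}, Corollary \ref{c:mcp} and the following local statement.

\begin{proposition}\label{p:rigidity}
An H-type foliation with $m\ge2$ and $\Sec\ge0$ has a parallel horizontal Clifford structure with $\kappa\ge0$.
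\end{proposition}

Differentiating \eqref{eq:htype} in a vertical direction gives
\begin{equation}\label{eq:BJ}
\{B_{UZ},J_W\}+\{J_Z,B_{UW}\}=0 .
\end{equation}
Fix orthonormal vertical vectors $Z_1,Z_2$ at a point, use the indices $1,2$ for them, and put $K=J_1J_2$. By \eqref{eq:BJ}, $B_{12}$ anticommutes with $J_1$ and $J_2$. So $B_{12}=-SK$, with $S$ symmetric and commuting with $J_1,J_2$. Differentiating $\{B_{12},J_2\}=0$ along $Z_1$ and using Lemma \ref{l:bianchi}(c), we find
\begin{equation}\label{eq:S}
S^2=-B_{12}^2=R(Z_1,Z_2,Z_2,Z_1)\,\mathrm{Id}.
\end{equation}

The next lemma is modelled on the comparison of the Chern and Riemann curvatures of a Hermitian metric, as in \cite{YZ}.

\begin{lemma}\label{l:sign}
Assume $\Sec\ge0$, and let $X_0$ be a unit eigenvector of $S$ with eigenvalue $s$. Then $s\ge0$. If $s=0$, then $\Sec(X_0\wedge J_1X_0)=0$.
\end{lemma}
\begin{proof}
Let $X_1=KX_0$, $X_2=J_1X_0$, $X_3=KX_2$, and let $\mathcal L$ be the span of $X_0,\dots,X_3$. Extend all tensors complex-linearly, and write $|\cdot|$ for the Hermitian norm. Put
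\[
z=\tfrac12(Z_1+iZ_2),\qquad N=J_z,\qquad e_1=\tfrac1{\sqrt2}(X_0-iX_1),\qquad e_2=\tfrac1{\sqrt2}(X_2-iX_3).
\]
Then $Ke_a=ie_a$, $Ne_1=\bar e_2$, $Ne_2=-\bar e_1$ and $N\bar e_a=0$. Write $N_A=(\nabla_AJ)_z$ and $N_{AB}=(\nabla^2_{A,B}J)_z$. From now on, in this proof, subscripts $a,c\in\{1,2\}$ and $\bar a,\bar c$ of $N$ stand for $e_a,e_c$ and their conjugates. We shall differentiate the following consequences of \eqref{eq:htype}:
\begin{equation}\label{eq:N}
\la NY,NY'\ra=0,\qquad\{N,\bar N\}=-1,\qquad|NY|^2+|\bar NY|^2=|Y|^2 .
\end{equation}

\emph{Step 1. We show that}
\begin{equation}\label{eq:Epos}
\mathcal E:=\re\Big[\tfrac12\sum_a\la(N_{a\bar a}-N_{\bar aa})e_1,e_2\ra+\la(N_{21}-N_{12})e_1,\bar e_1\ra\Big]\ge0 .
\end{equation}
Differentiating Lemma \ref{l:bianchi}(b) gives
\begin{equation}\label{eq:closed}
\sum_a\la N_{a\bar a}e_1,e_2\ra+\sum_a\big(\la N_{a1}e_2,\bar e_a\ra-\la N_{a2}e_1,\bar e_a\ra\big)=0 .
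\end{equation}
Let $\mathcal D=\sum|N_AC|^2$, where $A,C$ range over $e_1,e_2,\bar e_1,\bar e_2$. Differentiate the third identity in \eqref{eq:N} twice, at $Y=e_1$ and at $Y=e_2$, and trace over $\mathcal L$. This gives
\[
\re\sum_a\la(N_{a\bar a}+N_{\bar aa})e_1,e_2\ra=-\tfrac12\mathcal D .
\]
Two derivatives of the first identity in \eqref{eq:N} give
\begin{gather*}
\la N_{11}e_2,\bar e_1\ra=\la N_1e_2,N_1e_2\ra,\qquad\la N_{22}e_1,\bar e_2\ra=-\la N_2e_1,N_2e_1\ra,\\
\la N_{21}e_2,\bar e_2\ra=\la N_{21}e_1,\bar e_1\ra-\la N_2e_1,N_1e_2\ra-\la N_1e_1,N_2e_2\ra .
\end{gather*}
With $\nu=N_1e_2-N_2e_1$, the real part of \eqref{eq:closed} becomes
\[
\mathcal E=\tfrac14\mathcal D-\re\big[\la\nu,\nu\ra+\la N_1e_2,N_2e_1\ra-\la N_1e_1,N_2e_2\ra\big].
\]

For real $Y$, Lemma \ref{l:bianchi}(b) gives $\la\nu,Y\ra=-\la N_Ye_1,e_2\ra$. This number is purely imaginary, by one derivative of the third identity in \eqref{eq:N}. So $\la\nu,\nu\ra\le0$. The other two terms in the bracket are bounded together by $\frac12\sum_{a,c}|N_ae_c|^2$.

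Differentiating $\{N,\bar N\}=-1$ and applying the result to $\bar e_1$ gives $N_ae_2=-\bar NN_a\bar e_1-N\,\overline{N_{\bar a}e_1}$. The maps $N$ and $\bar N$ are contractions with Hermitian-orthogonal ranges, so $|N_ae_2|^2\le|N_a\bar e_1|^2+|N_{\bar a}e_1|^2$. The same holds with $e_1$ and $e_2$ exchanged. Hence $\sum_{a,c}|N_ae_c|^2\le\frac12\mathcal D$, and \eqref{eq:Epos} follows.

\emph{Step 2. We evaluate $\mathcal E$ by Lemma \ref{l:bianchi}(d).} The commutator with $R$ contributes $-\Phi$, where
\[
\Phi=\tfrac12\sum_{a,c}R(e_a,\bar e_a,e_c,\bar e_c)+R(e_2,e_1,\bar e_1,\bar e_2).
\]
To compute the term with $C_z$, we compress all endomorphisms to $\mathcal L$, where $B_{12}=-sK$. Let $W\perp Z_1,Z_2$. The compression of $J_W$ is skew and anticommutes with $J_1,J_2$, so it equals $w_WK$ for some $w_W\in\R$. The compression of $B_{1W}$ anticommutes with $J_1$, so it lies in the span of $J_2$ and $K$. By \eqref{eq:BJ} its $J_2$-coefficient is $sw_W$. Likewise $B_{2W}$ compresses to $-sw_WJ_1$ modulo $K$. So $B_{zW}$ compresses to $-isw_WN$ modulo $K$, and the multiples of $K$ cancel in $C_z$. Adding the terms $W=Z_1,Z_2$, we find on $\mathcal L$
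\[
C_z(Y,Y')=i\sigma\big(\la KY,Y'\ra N-\la NY,Y'\ra K\big),\qquad\sigma=s\Big(1+\sum_{W\perp Z_1,Z_2}w_W^2\Big).
\]
Thus $\frac12\sum_a\la C_z(e_a,\bar e_a)e_1,e_2\ra=\la C_z(e_2,e_1)e_1,\bar e_1\ra=-\sigma$. Therefore $\mathcal E=2\sigma-\Phi$, and $\Phi\le2\sigma$.

\emph{Step 3. We show that $\Phi\ge0$.} Let $k_{ij}=\Sec(X_i\wedge X_j)$, $\Sigma=k_{02}+k_{03}+k_{12}+k_{13}$ and $\beta=R(X_0,X_1,X_3,X_2)$. Let $\mathsf h$ be the mean of $\Sec(Y\wedge KY)$ over the four vectors $Y=(K^jX_0+X_2)/\sqrt2$, $0\le j\le3$. Expanding and using the Bianchi identity,
\[
\Phi=\tfrac12(k_{01}+k_{23})+\tfrac14\Sigma+\tfrac12\beta,\qquad\mathsf h=\tfrac14(k_{01}+k_{23})+\tfrac18\Sigma+\tfrac34\beta .
\]
Hence $2\sigma\ge\Phi=\frac23\mathsf h+\frac13(k_{01}+k_{23})+\frac16\Sigma\ge\frac16k_{02}\ge0$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:rigidity}]
By \eqref{eq:S} and Lemma \ref{l:sign}, $S$ is a non-negative scalar. So $B_{ZW}=-\kappa(Z,W)J_ZJ_W$ for orthonormal $Z,W$, with $\kappa(Z,W)\ge0$. Linearity in $W$ and skew-symmetry show that $\kappa$ depends only on the point. Its square is the curvature of the leaves, which is constant in horizontal directions by Lemma \ref{l:bianchi}(c). Since $\hor$ is bracket-generating, $\kappa$ is constant. It remains to show that $\nabla_XJ=0$ for horizontal $X$.

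Suppose first that $\kappa>0$. We use the argument of Hitchin's lemma \cite[Lemma 6.8]{Hitchin}, see also \cite{Kashiwada}. Let $K_A$ be the derivative of $J_1J_2=-B_{12}/\kappa$, with $Z_1,Z_2$ parallel at the point. By Lemma \ref{l:bianchi}(b), the derivatives of $J_1$, $J_2$ and $K$ all have zero cyclic sum.

Let $\bar{\mathcal U}=\ker(K+i)$, which is both the kernel and the range of $N$. Differentiating $N(K-i)=0$ gives
\[
2i\la N_AC,Y\ra=-\la K_AC,NY\ra\qquad\text{for } C\in\bar{\mathcal U}.
\]
This vanishes for $Y\in\bar{\mathcal U}$. The cyclic identity for $N$ now shows that, for $A,C,D\in\bar{\mathcal U}$, the expression $\la K_AC,D\ra$ is symmetric in $A,C$. It is also skew in $C,D$, so it vanishes.

Since $K_A$ anticommutes with $K$, it pairs $\mathcal U$ with $\bar{\mathcal U}$ trivially. The cyclic identity for $K$ then gives $\la K_AC,D\ra=0$ for $A\in\mathcal U$ and $C,D\in\bar{\mathcal U}$ too. Hence $K_A=0$. Permuting $J_1,J_2,K$ cyclically, we obtain $(\nabla_AJ)_{Z_1}=0$.

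Now suppose that $\kappa=0$, so that $C_Z=0$. Let $I=J_Z$ with $\|Z\|=1$, and let subscripts denote derivatives along an orthonormal basis $E_j$ of $\hor$. H-type foliations are Yang--Mills, that is, $\sum_jI_jE_j=0$ \cite[Thm.~2.17]{BGRV-fol}. Together with Lemma \ref{l:bianchi}(b),(d), this gives the usual almost K\"ahler identity
\[
\sum_{j,l}\|I_jE_l\|^2=-\sum_{j,l}\la I_{jj}E_l,IE_l\ra=2\sum_{j,l}\la(I_{jl}-I_{lj})IE_l,E_j\ra=2(\mathsf s^*-\mathsf s).
\]
Here $\mathsf s=\sum R(E_j,E_l,E_l,E_j)\ge0$ and $\mathsf s^*=\sum R(E_j,E_l,IE_l,IE_j)$. The mean of $\Sec(X\wedge IX)$ over the unit sphere is $(\mathsf s+3\mathsf s^*)/(n(n+2))$, and it is zero by Lemma \ref{l:sign}. So $\mathsf s^*-\mathsf s=-\frac43\mathsf s\le0$, and all $I_j$ vanish.
\end{proof}

\section{A counterexample in corank one}\label{s:counter}

\begin{theorem}\label{t:counter}
For every even $n\ge4$ there is a complete H-type foliation with $m=1$ and $\Sec\ge0$ on which $r_0\Delta_\hor r_0>n+2$ at some point outside the cut locus. In particular it does not satisfy $\mathrm{MCP}(0,n+3)$.
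\end{theorem}

The example is a line bundle over an almost K\"ahler manifold. We arrange that $J\dot c$ turns along a geodesic $c$, while the planes containing $\dot c$ are almost flat.

\subsection{The base manifold}

Write $z=x_1+ix_2$ and $w=x_3+ix_4$ on $\C^2$. Let $\Gamma(t)=(t-\frac34,0,0,0)$ for $t\in[0,1]$.

\begin{lemma}\label{l:base}
Let $\eta>0$. There is a smooth family of complete almost K\"ahler structures $(g_\delta,J_\delta,\omega_\delta)$ on $\C^2$, independent of $\delta$ outside a compact set, with the following properties for small $\delta>0$.
\begin{enumerate}[\rm (a)]
\item $g_\delta$ has positive sectional curvature.
\item On the ball $\mathcal B=\{|z|^2+|w|^2\le9\}$, $g_\delta$ is Euclidean up to $O(\delta^2)$ in every $C^k$ norm.
\item Along $\Gamma$, $J_\delta\partial_1=\partial_2+\delta x_1^2\partial_3+O(\delta^2)$, and every plane containing $\partial_1$ has curvature $\eta\delta^2+O(\delta^4)$.
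\end{enumerate}
\end{lemma}
\begin{proof}
Consider a K\"ahler curvature tensor on $\C^2$ that is invariant under rotations of $w$. Its value on a unit simple bivector $\Pi$ is
\begin{equation}\label{eq:abc}
\mathsf a\Pi_{12}^2+4\mathsf b\Pi_{12}\Pi_{34}+\mathsf c\Pi_{34}^2+\mathsf b\big[(\Pi_{13}+\Pi_{24})^2+(\Pi_{14}-\Pi_{23})^2\big],
\end{equation}
where $\mathsf a,\mathsf b,\mathsf c$ are the curvatures of the coordinate planes $12$, $13$, $34$. The Pl\"ucker relation is $\Pi_{12}\Pi_{34}=\Pi_{13}\Pi_{24}-\Pi_{14}\Pi_{23}$. It shows that \eqref{eq:abc} is positive if $\mathsf b,\mathsf c>0$ and $\mathsf{ac}>4\mathsf b^2$.

\emph{The background.} We use a $U(2)$-invariant K\"ahler metric, in the spirit of \cite{Klembeck,WZ}:
\[
\frac{d\varrho^2}{4\varrho(1-\psi)}+\varrho(1-\psi)\sigma_3^2+\varrho(\sigma_1^2+\sigma_2^2),\qquad
\psi(\varrho)=\begin{cases}0&\varrho\le1,\\ e^{-4/(\varrho-1)}&\varrho>1.\end{cases}
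\]
Here $\sigma_1^2+\sigma_2^2+\sigma_3^2$ is the round metric of $\mathbb S^3$, with $\sigma_3$ along the Hopf fibres. This is a complete K\"ahler metric on $\C^2$, Euclidean for $\varrho\le1$. In a frame adapted to the radial complex line,
\[
\mathsf a=2(\varrho\psi)''=\frac{16(\varrho+1)\psi}{(\varrho-1)^4},\qquad\mathsf b=\psi'=\frac{4\psi}{(\varrho-1)^2},\qquad\mathsf c=\frac{4\psi}\varrho .
\]
So $\mathsf{ac}=4\mathsf b^2(1+1/\varrho)$. After rescaling we have a complete K\"ahler metric $g_0$, with form $\omega_0$, that is Euclidean on $\mathcal B$ and positively curved outside $\mathcal B$.

\emph{The perturbation.} Let $\Psi$ and $\chi$ be real, smooth and compactly supported, with $\chi=1$ on a larger closed ball $\mathcal B'$. Let $g_\delta'$ be the K\"ahler metric with form $\omega_\delta'=\omega_0+\delta^2i\partial\bar\partial\Psi$, and put
\[
\omega_\delta=\omega_\delta'+\delta\,d\big(\chi\re(\tfrac13z^3dw)\big).
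\]
Write $\omega_\delta=g_\delta'(\mathsf A\cdot,\cdot)$. Then $g_\delta=g_\delta'((-\mathsf A^2)^{1/2}\cdot,\cdot)$ and $J_\delta=\mathsf A(-\mathsf A^2)^{-1/2}$ define an almost K\"ahler structure with form $\omega_\delta$.

On $\mathcal B'$ the form $\omega_\delta-\omega'_\delta=\delta\re(z^2dz\wedge dw)$ has type $(2,0)+(0,2)$. So there $g_\delta=(|\omega_\delta|^2/2)^{1/2}g_\delta'$, with the norm taken in $g'_\delta$, and this is even in $\delta$. On $\mathcal B$ the conformal factor is $1+\frac12\delta^2|z|^4+O(\delta^4)$. This gives (b) and the first part of (c). On $\mathcal B'$ we have
\[
\Sec_{g_\delta}=\Sec_{g_0}+\delta^2\mathcal K+O(\delta^4),
\]
and on $\mathcal B$,
\[
\mathcal K(\Pi)=\mathcal K_\Psi(\Pi)-\tr_\Pi\Hess(\tfrac14|z|^4).
\]
Here $\mathcal K_\Psi$ is the linearized K\"ahler curvature, a fixed linear function of the derivatives $\Psi_{j\bar kl\bar m}$.

It suffices to choose $\Psi$ so that $\mathcal K>0$ on $\mathcal B$, with $\mathcal K=\eta$ on the planes in (c). Indeed, $\mathcal K$ is then positive on a neighbourhood of $\mathcal B$. On the rest of the support of the perturbation, $\Sec_{g_0}$ has a positive lower bound. This gives (a).

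\emph{Choice of $\Psi$ along $\Gamma$.} Let $\Psi_0=F_1(x_1)+F_2(x_1)|w|^2+F_3|w|^4$ with $F_3$ constant. On $\Gamma$, $\mathcal K_{\Psi_0}$ has the form \eqref{eq:abc}, with $\mathsf a,\mathsf b,\mathsf c$ non-zero constant multiples of $F_1'''',F_2'',F_3$. We may thus prescribe $\mathsf a=4x_1^2+\eta$, $\mathsf b=3x_1^2+\eta$, and a constant $\mathsf c$ with $\mathsf c\eta>9\max_\Gamma\mathsf b^2$. On $\Gamma$ the Hessian of $\frac14|z|^4$ is $\mathrm{diag}(3x_1^2,x_1^2,0,0)$. For $\Psi=\Psi_0$ the Pl\"ucker relation then gives
\[
\mathcal K(\Pi)=\eta(\Pi_{12}^2+\Pi_{13}^2+\Pi_{14}^2)+(2x_1^2+\eta)(\Pi_{23}^2+\Pi_{24}^2)+6\mathsf b\Pi_{12}\Pi_{34}+\mathsf c\Pi_{34}^2 .
\]
This is positive, and it equals $\eta$ on planes containing $\partial_1$.

\emph{Choice of $\Psi$ away from $\Gamma$.} Let $G$ be smooth, zero on $(-\infty,0]$, with $G''''>0$ on $(0,\infty)$. Put
\[
\Psi_1(x)=-\int_{\mathbb S^3}G\big(\la x,\nu\ra-\max_\Gamma\la\cdot,\nu\ra\big)\,d\nu .
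\]
For fixed $\nu$, the integrand perturbs the flat metric into the product of a surface and $\C$. Its contribution to $\mathcal K_{\Psi_1}(\Pi)$ is a positive constant times $G''''\la\Pi,\nu\wedge i\nu\ra^2$. A non-zero simple bivector has a non-zero $(1,1)$-part, so $\la\Pi,\nu\wedge i\nu\ra\neq0$ for almost every $\nu$. Since $\Gamma$ is convex, $\mathcal K_{\Psi_1}$ vanishes on $\Gamma$ and is positive off $\Gamma$. By compactness, we can take $\Psi=\Psi_0+\Lambda\Psi_1$ near $\mathcal B$, with $\Lambda$ large.
\end{proof}

\subsection{Proof of Theorem \ref{t:counter}}

Take the product of the manifold of Lemma \ref{l:base} with $\C^{n/2-2}$, keeping the same notation, and write $\omega_\delta=d\vartheta$. On $\M=\R^n\times\R$, with last coordinate $\tau$, put
\[
\hor=\ker(d\tau+\vartheta),\qquad g=g_\delta+(d\tau+\vartheta)^2 .
\]
This is a complete H-type foliation with $m=1$. Its horizontal curvature is that of $g_\delta$, so $\Sec\ge0$.

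Let $c$ be the unit speed $g_\delta$-geodesic leaving $\Gamma(0)$ in the direction $\partial_1$. For small $\delta$ it is minimizing on $[0,2]$, because $g_\delta\to g_0$ and $g_0$ is Euclidean on $\mathcal B$. So is its horizontal lift $\gamma$. As the structure is ideal, $y=\gamma(1)\notin\Cut_0(\gamma(0))$ \cite[Thm.~8.72]{ABB}. Here $r_0(y)=1$ and $p=0$.

On $[0,1]$, the curve $c$ and its parallel transport differ from the Euclidean ones by $O(\delta^2)$. In a parallel frame, the unit vector $j(t)=J_\delta\dot c(t)$ therefore satisfies
\begin{equation}\label{eq:j}
\la j(s),j(t)\ra=1-\tfrac12\delta^2(\theta(s)-\theta(t))^2+O(\delta^3),\qquad\theta(t)=(t-\tfrac34)^2 .
\end{equation}
A field $X$ is admissible exactly when $\int\la X,j\ra=0$. By Lemma \ref{l:base}(c) and $\int\|X\|^2\le\int\|X'\|^2$,
\[
Q(X)\ge\big(1-\eta\delta^2-O(\delta^4)\big)\int_0^1\|X'\|^2 .
\]

Put $W(t)=\int_t^1j$, $\overline W=\int_0^1W$ and $V=\int_0^1\|W-\overline W\|^2$. If $X$ is admissible and $X(1)=e$, then $\int\la X'-e,W-\overline W\ra=-\la e,\overline W\ra$. Hence
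\[
\int_0^1\|X'\|^2\ge\|e\|^2+\la e,\overline W\ra^2/V .
\]
A quotient of the same kind underlies the example of \cite{RZ}. By the equality case of Proposition \ref{p:principle},
\[
\Delta_\hor f(y)\ge\big(1-\eta\delta^2-O(\delta^4)\big)\big(n+\|\overline W\|^2/V\big).
\]
Integrating the polynomials in \eqref{eq:j} over $[0,1]^2$,
\begin{align*}
\|\overline W\|^2&=\iint st\,\la j(s),j(t)\ra=\frac14-\frac{\delta^2}{480}+O(\delta^3),\\
V&=\iint(\min(s,t)-st)\la j(s),j(t)\ra=\frac1{12}-\frac{\delta^2}{1120}+O(\delta^3).
\end{align*}
So $\|\overline W\|^2/V=3+\delta^2/140+O(\delta^3)$. Choose $\eta<1/(140(n+3))$ and then $\delta$ small. We obtain $1+r_0\Delta_\hor r_0=\Delta_\hor f>n+3$ at $y$. \qed

\appendix

\section{Proof of the comparison principle}\label{a:index}

The Hamiltonian of $g_\ve$ is $H_0+\ve H_\ver$, where $H_0$ and $H_\ver$ are half the squared norms of the horizontal and vertical parts of a covector. The flow of $H_0$ is \eqref{eq:geod}, and it preserves $H_\ver$. So the two flows commute, as observed in \cite{GG}.

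Let $\lambda$ be the initial covector of the minimizer from $x$ to $y$, parametrized on $[0,1]$. Its final covector is $d_yf$. Flowing first by $\ve H_\ver$ and then by $H_0$, we obtain a curve $c$ in the leaf of $x$, of $g_\ve$-energy $\ve H_\ver(\lambda)$, followed by the curve $\gamma$ of the statement. For $\ve=0$ the curve $c$ is constant.

Let $\tilde\gamma$ be any smooth horizontal curve starting at $\gamma(0)$. By completeness, $c$ and $\tilde\gamma$ are two sides of a rectangle $\sigma:[0,1]^2\to\M$ with $\partial_s\sigma\in\ver$ and $\partial_t\sigma\in\hor$ \cite{BH}. Since $T(\hor,\ver)=0$, we have $\nabla_s\partial_t\sigma=\nabla_t\partial_s\sigma$. One side is horizontal and the other vertical, so both vanish. Thus $\|\partial_t\sigma\|$ does not depend on $s$, and $\|\partial_s\sigma\|$ does not depend on $t$. The diagonal of $\sigma$ joins $x$ to $\tilde\gamma(1)$, and its energy gives
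\[
\mathcal F(\tilde\gamma):=\ve H_\ver(\lambda)+\tfrac12\int_0^1\|\dot{\tilde\gamma}\|^2-f(\tilde\gamma(1))\ge0,
\]
with equality for $\tilde\gamma=\gamma$.

Let $\gamma_s$ be a variation of $\gamma$ through horizontal curves with fixed initial point. Denote its velocity by $u$ and its variation field by $X+Z$, with $X\in\hor$ and $Z\in\ver$. The definition of torsion gives $\nabla_su=X'$ and $Z'=T(u,X)$.

Every smooth $X$ with $X(0)=0$ arises in this way. To see this, extend $u(t)$ and $X'(t)$ to time-dependent horizontal fields $U_t$ and $Y_t$, with $\nabla U_t=0$ at $\gamma(t)$, and integrate $U_t+sY_t$.

At $s=0$,
\[
\frac{d^2}{ds^2}\mathcal F(\gamma_s)=\int_0^1\|X'\|^2+\la\nabla_sX',u\ra\,dt-\Big[\Hess f(X+Z,X+Z)+\la u,\nabla_sX\ra+\la p,\nabla_sZ\ra\Big]_{t=1}.
\]
Using Lemma \ref{l:bianchi}(a) and \eqref{eq:geod}, we compute
\begin{align*}
\int_0^1\la\nabla_sX',u\ra-\la u,\nabla_sX\ra|_{t=1}&=\int_0^1\la J_pu,\nabla_sX\ra-R(X,u,u,X),\\
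\la p,\nabla_sZ\ra|_{t=1}&=\int_0^1\la(\nabla_{X+Z}J)_pu,X\ra+\la J_pX',X\ra+\la J_pu,\nabla_sX\ra-R(X,u,Z,p).
\end{align*}
Now $R(X,u,Z,p)=\la B_{pZ}u,X\ra=-\la(\nabla_ZJ)_pu,X\ra$. The second derivative is therefore
\[
Q(X)-\Hess f(X+Z,X+Z)|_{t=1}.
\]
It is non-negative, and by density the same inequality holds for $H^1$ fields. If $\ve=0$, let $\gamma_s$ be the minimizers from $x$ to the points of a curve tangent to a given $e\in\hor_y$. Then $\mathcal F(\gamma_s)\equiv0$, which gives the equality case. \qed

\section{A fourth order variational problem}

For $\omega,\tau\ge0$ and $K<\pi^2$, let
\begin{equation}\label{eq:q}
q_t(\zeta)=\int_0^t|\zeta''+i\omega\zeta'|^2-K|\zeta'|^2+\tau\im(\bar\zeta\zeta') .
\end{equation}
Let $\Lambda(t)$ be the infimum of $q_t$ over complex $H^2$ functions with $\zeta(0)=\zeta'(0)=\zeta(t)=0$ and $\zeta'(t)=1$.

\begin{lemma}\label{l:ode}
If $q_1\ge0$ on $H_0^2(0,1)$, then $\Lambda(1)\le F_\sas(1,K)$.
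\end{lemma}
\begin{proof}
Translation and extension by zero show that $\Lambda$ is non-increasing. For $t<1$, the form $q_t$ is positive definite on $H_0^2(0,t)$. Indeed, a null element extended by zero would minimize $q_1$, hence solve the Euler--Lagrange equation, hence vanish. So $\Lambda(t)$ is attained by a unique solution of that equation, and integration by parts gives $\Lambda(t)=\re\zeta''(t)$.

For $y(t)=e^{i\omega t/2}\zeta(t)$ the equation reads $y''''=\alpha y''+i\beta y'-\gamma y$, with
\[
\alpha=-\tfrac12\omega^2-K,\qquad\beta=K\omega+\tau,\qquad\gamma=\tfrac1{16}\omega^4-\tfrac14K\omega^2-\tfrac12\tau\omega .
\]
Let $y_1,y_2$ be the solutions with initial jets $(0,0,1,0)$ and $(0,0,0,1)$. Put $D_{jk}=y_1^{(j)}y_2^{(k)}-y_1^{(k)}y_2^{(j)}$ and $D=D_{01}$. Then $D\neq0$ on $(0,1)$ and $\Lambda=\re(D'/D)$. The minors satisfy
\begin{gather*}
D_{01}'=D_{02},\qquad D_{02}'=D_{12}+D_{03},\qquad D_{12}'=D_{13},\qquad D_{03}'=D_{13}+\alpha D_{02}+i\beta D_{01},\\
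D_{13}'=D_{23}+\alpha D_{12}+\gamma D_{01},\qquad D_{23}'=\gamma D_{02}-i\beta D_{12},
\end{gather*}
and at $0$ they all vanish except $D_{23}=1$. Hence the Laplace transform of $D$ is
\[
\widehat D(s)=\frac{2s}{(s^3-\alpha s)^2+\beta^2-4\gamma s^2}=\frac{2s}{s^2(s^2+K)^2+\big(\omega(s^2+K)+\tau\big)^2}.
\]
So $D$ is real, and positive on $(0,1)$. It is log-concave there, because $D'/D=\Lambda$ is non-increasing.

Let $D_0$ be the function obtained for $\omega=\tau=0$. Explicitly,
\[
D_0=K^{-2}(2-2\cos\sqrt Kt-\sqrt Kt\sin\sqrt Kt),\qquad D_0'/D_0=F_\sas(t,K).
\]
We have $\widehat{D_0}=\widehat D\,(1+\widehat\varphi^{\,2})$, where $\varphi(t)=\omega+\tau(1-\cos\sqrt Kt)/K\ge0$. Therefore
\[
\frac{D_0(t)}{D(t)}=1+\int_0^t\frac{D(t-s)}{D(t)}\,(\varphi*\varphi)(s)\,ds .
\]
By log-concavity the right side is non-decreasing in $t$. So $\Lambda(1)\le\Lambda(t)=D'/D\le F_\sas(t,K)$ for $t<1$, and we let $t\to1$.
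\end{proof}

\end{document}
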